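# Missing edges and separating sets in the character degree graph of a non-solvable group

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine all finite groups whose character degree graph has a missing edge at a prime dividing the order of a non-abelian composition factor. We deduce a classification of the separating sets, of any size, that omit such a prime. This covers every separating set of at most two vertices for a non-solvable group, and extends the cut-vertex classification of Dolfi, Pacifici, Sanus and Sotomayor.

## 1. Introduction

All groups are finite. The degree graph Δ(G) has as vertex set ρ(G) the primes dividing some irreducible character degree of G. Two vertices are adjacent if their product divides some degree. A set Σ ⊆ ρ(G) *separates* if Δ(G) − Σ is disconnected.

**Previous results.** White [W] describes Δ(G) for simple groups. For non-solvable groups, Lewis and White [LW] classified the case Σ = ∅. The case |Σ| = 1 was classified by Dolfi, Pacifici, Sanus and Sotomayor [DPSS], with the proof completed in [DPS2, DPS3]. In a related direction, [MT, DKP, ACDPS] treat independent sets of Δ(G) and odd cycles in its complement. I know of no earlier classification for |Σ| ≥ 2, or under the hypothesis of a single missing edge.

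**New results.** In the table, K is a normal subgroup of G with solvable radical N and simple quotient S = K/N. Put

C = C_G(K/N), A = G/C, O = G/KC ≤ Out(S).

We write q = tᵃ with t prime, and ε = ±1 distinguishes linear from unitary groups. When its condition holds, each line partitions π(A) into three sets B₀, B₁, B₂. Lines with B₁ or B₂ empty are ignored.

| | K | Condition | B₁ | B₂ | B₀ |
|---|---|---|---|---|---|
| 1 | PSL₂(q), SL₂(q), q ≥ 4 | t ∉ π(O) | t | π(A)∖{t} | ∅ |
| 2 | PSL₂(q), SL₂(q), q ≥ 4 | | π(q−1)∖B₀ | π(q+1)∖B₀ | {2,t} ∪ π(O) |
| 3 | Sz(q), q ≥ 8 | | 2 | π(A)∖π(2(q−1)) | π(q−1) |
| 4 | ²G₂(q), q ≥ 27 | 3 ∉ π(O) | 3 | π(O)∖π(S) | π(S)∖{3} |
| 5 | PSL₃^ε(q), SL₃^ε(q) | t ∉ π(O) | t | π(q−ε)∖B₀ | π((q+ε)(q²+εq+1)) ∪ π(O) |
| 6 | PSL₃(4) | 2 ∉ π(O) | 2 | 3, 7 | 5 |
| 7 | A₈ | O = 1 | 2 | 3 | 5, 7 |
| 8 | M₁₁ | | 3 | 2, 11 | 5 |
| 9 | M₂₃ | | 7 | 23 | 2, 3, 5, 11 |
| 10 | J₁ | | 3, 5 | 7, 11, 19 | 2 |
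| 11 | J₁ | | 11 | 2, 3, 5 | 7, 19 |
| 12 | q².SL₂(q), q ≥ 4 | t ∉ π(O) | t | π(A)∖{t} | ∅ |
| 13 | 2⁴:A₅ | O = 1 | 2 | 3 | 5 |
| 14 | 3⁴:SL₂(5) | | 3 | 5 | 2 |
| 15 | 3⁶:SL₂(13) | | 3 | 7, 13 | 2 |
| 16 | 3⁵:PSL₂(11), 3⁵:SL₂(11) | | 3 | 5 | 2, 11 |

In lines 12–16 the normal elementary abelian subgroup is an irreducible module. In line 12 it is the natural module, and the extension need not split. In line 13 it is the module of Ω₄⁻(2) ≅ A₅. In lines 14 and 15 it is faithful.

**Theorem A.** *Let p, r be distinct vertices of Δ(G), at least one of which divides the order of a non-abelian composition factor of G. Then p and r are non-adjacent if and only if G has a normal subgroup K as in some line of the table such that, after interchanging p and r if necessary,*

*p ∈ B₁, r ∈ B₂ and p, r ∉ ρ(G/K).*

By the Itô–Michler theorem, the last condition says that G/K has a normal abelian Hall {p,r}-subgroup. It follows that if a non-abelian composition factor of G does not occur in the table, then each prime divisor of its order is adjacent to all other vertices.

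**Theorem B.** *Let Σ ⊆ ρ(G), and suppose that the order of some non-abelian composition factor of G has a prime divisor outside Σ. Then Σ separates if and only if G has a normal subgroup K as in some line of the table such that*

*B₀ ∪ ρ(G/K) ⊆ Σ, B₁ ⊄ Σ and B₂ ⊄ Σ.*

**Corollary C.** *For non-solvable G, Theorem B applies to every Σ with |Σ| ≤ 2. If such a Σ separates, then G/K is solvable and S is one of*

*PSL₂(q), Sz(q) with |π(q−1)| ≤ 2, PSL₃(4), PSL₃(8), PSU₃(4), PSU₃(9), A₈, M₁₁, J₁.*

*All these groups occur.*

The earlier classifications correspond to |Σ| ≤ 1. Lines 4, 5, 7, 9, 11 and 16 do not arise there. For example, the graphs in line 16 are complete graphs on four vertices with one edge removed.

Missing edges {p,r} for which G is {p,r}-solvable are not treated. The proofs use the classification of finite simple groups and some published computations, but no new computer calculation.

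## 2. Tools

Call a group *pr-free* if none of its degrees is divisible by pr. This property passes to quotients and to subnormal subgroups.

We freely use the character theory in [Is], the Itô–Michler theorem, Zsigmondy's primitive prime divisors, and [At]. We also use the standard subgroup lists and character tables of SL₂(q), SL₃^ε(q), Sz(q) and ²G₂(q); see [Bo] for the blocks of SL₂(q). The Steinberg character of a simple group of Lie type extends to its automorphism group [Sch]. We quote the following results.

**(T1)** [DKP, Propositions 2.8, 2.10] Let F be a non-abelian minimal normal subgroup of G, and let C = C_G(F).

- (a) For each s ∈ π(G/C) there is θ ∈ Irr(F) such that s divides all degrees over θ. Hence s is adjacent to every other prime in ρ(C).
- (b) If F is not simple, then Δ(G/C) is complete.
- (c) If G is almost simple, p and r are non-adjacent vertices, and r ∤ |F|, then F is of Lie type in characteristic p.

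**(T2)** [W] The missing edges of a non-abelian simple group are the pairs in B₁ × B₂ in lines 1–11, with O = 1.

**(T3)** [NT] If M ⊴ G, θ ∈ Irr(M), and G/M has non-abelian Sylow p-subgroups, then p divides χ(1)/θ(1) for some χ ∈ Irr(G|θ).

**(T4)** [DPS2, Theorem 3.3] Let V be a non-trivial irreducible F_ℓSL₂(q)-module, with q ≥ 4 and ℓ ≠ t. Let p and r divide different members of q−1, q, q+1, each being odd or equal to t. Suppose that the stabilizer of every non-zero vector contains a Sylow p- or r-subgroup of SL₂(q) as a normal subgroup. Then 3 ∈ {p,r} and V is as in line 14 or 15. (Faithfulness is in [DPSS, Lemma 3.10].)

**(T5)** [GS, §3] Two conjugates of a semisimple element of odd prime order generate PSL₂(q). Three conjugates of such an element generate PSL₃^ε(q).

We also need four elementary facts. Modules are finite and are written additively.

**(E1)** If a group is the union of m ≥ 2 subgroups, one of them has index less than m. If X acts on E with C_E(X) = 0, and k conjugates of P generate X, then |E| ≤ |E:C_E(P)|ᵏ.

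**(E2)** If a Frobenius group with kernel Q and complement J acts on a vector space V of characteristic prime to |Q|, then [V,Q] is a free J-module [Is, 15.16].

**(E3)** Let M ⊴ K be an elementary abelian ℓ-group, let V = Irr(M), and let H ≤ K/M fix λ ∈ V. The obstruction to extending λ to the preimage of H is an ℓ-element of H²(H,ℂ^×), additive in λ. It vanishes if K splits over M, or if it vanishes on a Sylow ℓ-subgroup of H.

It also vanishes if ℓ = 2, H is an elementary abelian 2-group, and λ ∈ [V,z] for all 1 ≠ z ∈ H. Indeed, a preimage x of z has x² ∈ C_M(z) ≤ ker λ, so the preimage of H has exponent 2 modulo ker λ.

We say that λ *extends* if it extends to its inertia group.

**(E4)** Let X be (P)SL₂(q), Sz(q) or ²G₂(q), acting on E with C_E(X) = 0. Let J be a subgroup of a split torus T that normalizes exactly two Sylow t-subgroups. If each element of C_E(J) is fixed by a Sylow t-subgroup, then C_E(J) = 0.

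Indeed, any two distinct Sylow t-subgroups generate X. So the one fixing a non-zero element of C_E(J) is unique, and J normalizes it. Thus C_E(J) is the union of two subgroups that meet trivially and are interchanged by N_X(T). This forces C_E(J) = 0.

## 3. Reduction to one composition factor

The hypothesis of the next lemma is Casolo's condition 𝒩_p [Ca]. We observe that it produces a flag-transitive linear space.

**Lemma 3.1.** *Let H ≤ GL(V), where V has characteristic ℓ. Suppose that H is not p-solvable and that each non-zero vector is fixed by exactly one Sylow p-subgroup of H. Then ℓ divides |H|, and H has no non-trivial normal Sylow subgroup.*

*Proof.* The cosets of the subspaces C_V(P), for P ∈ Syl_p(H), are the lines of a linear space with more than one line. The group V ⋊ H is flag-transitive on it. Let X be the last term of the derived series of H. Apply Hering's theorem [L1, Appendix 1] if lines have two points, and the classification of affine flag-transitive linear spaces [L2] otherwise. As H is non-solvable, one of the following holds.

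1. |V| = 3⁴.
2. |V| = 3⁶ and H = SL₂(13).
3. X = SL₂(5) acts semiregularly, and |V| = 11², 19², 29² or 59².
4. X = A₇ and |V| = 2⁴.
5. X is SL_n(Q), Sp_n(Q)′, G₂(Q)′ with Q even, or Sz(Q), on its natural module.

In case 1, every non-solvable section of GL₄(3) has order divisible by 6. The other prime divisors of |GL₄(3)| are 5 and 13, and their Sylow normalizers are solvable. This gives the conclusion. Case 2 is clear.

In the other cases, each C_X(v) with v ≠ 0 contains a non-trivial Sylow p-subgroup of X as a normal subgroup. This excludes case 3, and case 4, where the stabilizer is PSL₃(2). It excludes Sz(Q), which has a stabilizer of order Q. For the remaining groups, C_X(v) has no non-trivial normal p-subgroup if p ≠ ℓ, and has a normal Sylow ℓ-subgroup only if X = SL₂(Q).

So X = SL₂(Q). A normal Sylow subgroup of H has order prime to |X| and centralizes X. It embeds in F_Q^×, so it is trivial. ∎

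The next reduction adapts arguments from [DPSS, Theorem 3.15].

**Proposition 3.2.** *If G is pr-free and r ∈ ρ(G), then G/O^{r′}(G) is p-solvable.*

*Proof.* Let G be a minimal counterexample, let D = O^{r′}(G), and let R ∈ Syl_r(G). Choose a minimal normal subgroup M ≤ D of G. By minimality D/M is an abelian r-group.

Suppose M is non-abelian, and put E = C_G(M). Since D ≰ E, the prime r divides |G/E|. By (T1a), p ∉ ρ(E), so E is p-solvable. Hence G/DE is not p-solvable. By Schreier's conjecture M is not simple, and (T1b) gives a contradiction.

So M is abelian. Put V = Irr(M) and let 0 ≠ λ ∈ V.

If M is an r′-group, then C_M(R) = 1 and H = N_G(R) complements M. Thus λ extends, and its orbit has length divisible by r.

If M is an r-group, then R ⊴ G and M = R′ ≤ Z(R). Let H be a complement to R. By coprimality some ψ ∈ Irr(R|λ) is C_H(λ)-invariant. It extends to its inertia group RC_H(λ), and r divides ψ(1).

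In both cases Clifford's and Gallagher's theorems show that C_H(λ) contains a Sylow p-subgroup of H as a normal subgroup. In particular C_H(V) is p-solvable, so Lemma 3.1 applies to H/C_H(V). In the first case this group has a non-trivial normal Sylow r-subgroup. In the second its order is prime to |V|. Both are contradictions. ∎

**From here to the end of Section 7, G, p, r satisfy the hypothesis of Theorem A and G is pr-free.** Let K be the smallest normal subgroup of G with {p,r}-solvable quotient.

**Proposition 3.3.** *K is perfect, its quotient S = K/N by its solvable radical is simple, and pr divides |A|.*

*Proof.* Let F be a non-abelian chief factor of order divisible by p or r, with centralizer C. By Proposition 3.2, pr divides |G/C|. By (T1b), F is simple.

If a chief series had two such factors, then modulo the intersection of their centralizers each would be a minimal normal subgroup centralizing the other. This contradicts (T1a). So C is {p,r}-solvable, and K/N ≅ F for N = K ∩ C.

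Every normal subgroup of G properly contained in K lies in N, since otherwise it would have {p,r}-solvable quotient. In particular K is perfect.

Suppose N contains a non-abelian G-chief factor F₁, with centralizer D. Then [K,D] ≤ K ∩ D ≤ N, so D ≤ C. Thus G/D has socle F₁, and its quotient by F₁ maps onto G/C. So F₁ is not simple, contrary to (T1b). Hence N is solvable. ∎

Put **M = [N,K]** and **X = K/M**. Then X is quasisimple, M is solvable, and M = [M,K] by the three subgroups lemma.

## 4. The group G/M

**Proposition 4.1.** *Up to interchanging p and r, the group X and the pair (p,r) occur in one of lines 1–11, the condition on O holds, and p, r ∉ ρ(G/K).*

*Proof.* By (T1c) and (T2), either (S,p,r) is listed with O = 1, or S is of Lie type in characteristic p = t and r ∈ π(O)∖π(S).

Whenever p is the characteristic, the Steinberg character of S extends to G. Gallagher's theorem then gives

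r ∉ ρ(G/K). (4.1)

**Step 1: field automorphisms.** Suppose p = t and r divides |O|. We exclude two cases:

- S = PSL₃^ε(q) and r ≥ 5;
- r ∤ |S|, and S is not PSL₂(q), Sz(q) or ²G₂(q).

In both cases r ≥ 5, r divides a, and up to conjugacy A contains a field automorphism σ of order r. By (4.1), S⟨σ⟩ is subnormal in A. So σ fixes every irreducible character of S of degree divisible by t.

Let u be a primitive prime divisor of tᵃ−1, or of t²ᵃ−1 if S = PSU₃(q). Then u ≡ 1 mod r. Write S = **G**^F/Z with **G** simply connected. The prime u does not divide |Z|. Otherwise S = PSL_n^ε(q) with n ≥ u > r, so n > 3 and r divides |S|.

The dual group contains an element s of order u whose connected centralizer is not a torus. For PSL₃^ε(q), take the image of diag(ζ,ζ,ζ⁻²). Otherwise the BN-rank is at least two, and we take s in the connected centre of a Levi complement of a proper parabolic subgroup other than a Borel subgroup.

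The Lusztig series of s consists of characters trivial on Z. It contains a character of degree divisible by t, corresponding to the Steinberg character of the connected centralizer. So σ fixes this series. But σ maps it to the series of sᵏ, where k has order r modulo u [NTT, §2].

For PSL₃^ε(q), the eigenvalues show that s and sᵏ are not conjugate. In the other case, conjugacy would force r to divide the order of the dual group, whose prime divisors are those of |S|. Both cases are excluded.

**Step 2: the remaining conditions on O.** Let O_d be the subgroup of diagonal automorphisms in O. Consider the following families of characters of S. They are labelled by orbits of characters ν of a cyclic group of order m, and diagonal automorphisms fix them.

| S | Degree e | m | Orbit of ν |
|---|---|---|---|
| PSL₂(q), q = 8 or q > 9 | q±1 | (q∓1)/(2,q−1) | ν, ν⁻¹ |
| ²G₂(q) | q³+1 | q−1 | ν, ν⁻¹ |
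| PSL₃^ε(q), with 5 ≤ r dividing q−ε | (q−ε)(q²−1) | (q²+εq+1)/(3,q−ε) | ν, ν^{εq}, ν^{q²} |

For faithful ν, the stabilizer of the character in Out(S) consists of diagonal automorphisms. In the first two rows this holds because m > √q+1. In the last row the diagonal automorphisms have index 2a in Out(S), while ⟨t,−1⟩ has order 6a modulo m. Indeed, for ε = −1 the order of t is 6a and t³ᵃ ≡ −1. For ε = 1 the order is 3a, and −1 is not a power of t.

So A has a degree divisible by e|O:O_d|. This gives t ∤ |O| in lines 1, 4 and 5, and p, r ∤ |O| in line 2.

For PSL₂(7) and PSL₂(9), O is a 2-group and there is nothing to prove. If A = S₅, the degree 6 shows that 5 ∈ {p,r}, and we use line 1 with q = 5. The group S₈ has degree 42.

Let S = PSL₃(4). Each involution of Out(S) interchanges two characters of degree 45 or 63, and two of degree 35 or 63. If O has a normal subgroup of order 2, then A has degrees divisible by 6 and by 14. Otherwise, if |O| is even, then O ≅ S₃. The two characters of degree 63 are then interchanged or extend, and either way A has degree 126. So |O| is odd.

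**Step 3: covering groups.** The following degrees exclude the unlisted covers when pr divides |S|.

| Group | 3.A₆ | 2.A₈ | 2.PSL₃(4) | 3.PSL₃(4) | 2.Sz(8) |
|---|---|---|---|---|---|
| Degrees | 6, 15 | 24 | 28, 36 | 84 | 40, 104 |

If X = SL₂(5), the degree 6 again lets us take q = 5. If S = Sz(8), r = 3 and Z(X) ≠ 1, the field automorphism moves each non-trivial character of Z(X). All degrees over such a character are even, so 6 divides a degree of G, a contradiction.

**Step 4.** By (T1a), p, r ∉ ρ(C/N). Since C/N ≅ KC/K, each of p, r that does not divide |O| lies outside ρ(G/K). The only remaining case is covered by (4.1). ∎

If M = 1, the "only if" part of Theorem A follows. **Assume from now on that M ≠ 1.**

## 5. Abelian M when pr divides |S|

**Proposition 5.1.** *If M is abelian and pr divides |S|, then K and {p,r} occur in lines 12–16.*

The proof concerns only the pr-free group K, so it applies to quotients of K as well. In §§5.1–5.2, assume that M is minimal normal in K. Then V = Irr(M) is a non-trivial irreducible F_ℓX-module. Put H_λ = C_X(λ). We use the following facts, also with p and r interchanged.

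- Every λ is fixed by a Sylow p- or r-subgroup of X.
- If X has non-abelian Sylow p-subgroups, every λ is fixed by a Sylow r-subgroup, by (T3).
- If λ extends and p divides |X:H_λ|, then H_λ contains a Sylow r-subgroup of X as a normal subgroup.

### 5.1. X = PSL₂(q) or SL₂(q)

Take q = 4 if X ≅ A₅. Let U ∈ Syl_t(X), and let T be a split torus normalizing U.

By Steinberg's tensor product theorem, a non-trivial irreducible F_tX-module with endomorphism field of order q^{1/k} has dimension mᵏ over that field, where m ≥ 2. So its order is at least q². Those of order less than q⁴ are the following.

- The *natural* module, with one non-zero orbit, of length q²−1.
- The *adjoint* module, for t odd, with non-zero orbit lengths (q²−1)/2 and q(q±1).
- The *Hermitian* module, for q = q₀². It consists of the Hermitian 2×2 matrices, with action h ↦ ghg\*. The identity matrix has stabilizer (P)SL₂(q₀), of index q₀(q+1).
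- The *triality* module, for q = q₀³. It is the product of three twists of the natural module, and has order q₀⁸.

There are q+1 Sylow t-subgroups, and q(q±1)/2 Sylow s-subgroups for an odd prime s dividing q∓1. Any two of these three numbers have sum at most q². In each case two of the Sylow subgroups generate X. So (E1) gives:

**(5.1)** Let p, r be as in (T4). Suppose C_E(X) = 0 and every element of E is fixed by a Sylow p- or r-subgroup. Then |E:C_E(P)| < q² for one such Sylow subgroup P, and |E| < q⁴.

The triality module never satisfies this hypothesis. There C_E(U) has dimension one over F_{q₀}. An element of odd prime order s ≠ t has eigenvalues ζ^{±1±q₀±q₀²}. Sign patterns differing in one place cannot both give 1, and opposite patterns give 1 simultaneously. So its fixed space has dimension at most two, and index at least q₀⁶ = q².

In the other three modules, a non-zero U-fixed vector has stabilizer of order q, 2q or q(q₀+1) in SL₂(q). This proves:

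**Lemma 5.2.** *Let s be an odd prime dividing q²−1. If every vector of a non-trivial irreducible F_tSL₂(q)-module is fixed by a Sylow s-subgroup, then the module is Hermitian and s divides q₀+1.*

**Case 1: {p,r} = {t,2} with t odd.**

Suppose X has non-abelian Sylow 2-subgroups. Each non-zero vector is then fixed by exactly one Sylow t-subgroup, so

|V|−1 = (q+1)(|C_V(U)|−1).

Reducing modulo ℓ gives ℓ = t. By (E1), |V| < (q+1)², so V is natural or Hermitian. The latter has an orbit of length divisible by t. So we have line 12.

Otherwise X = PSL₂(q), with q ≡ ±3 mod 8 and q ≥ 11.

Suppose ℓ ≠ t. If t divides |X:H_λ|, all degrees over λ are odd. Then λ extends: by this oddness if ℓ = 2, and because Sylow ℓ-subgroups are cyclic otherwise. So H_λ normalizes a Sylow 2-subgroup, and H_λ ≤ A₄ cannot contain T. Now (E4) gives C_V(T) = 0, contrary to (E2).

Suppose ℓ = t, and write n = mᵏ as above. Since q is not a square, k is odd. Since −1 acts trivially, m ≥ 3. By the tensor product theorem an involution has Brauer character value 0 or ±1. So a Sylow 2-subgroup has fixed space of dimension at most (n+3)/4, while U has fixed space of dimension one. There are fewer than q³ of these Sylow subgroups, so (E1) gives

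n − ⌊(n+3)/4⌋ < 3k.

This forces k = 1 and n = 3. The adjoint module has an orbit of length q(q+1), a contradiction.

In the remaining cases p and r are as in (T4), so |V| < q⁴.

**Case 2: ℓ = t.**

The orbit lengths exclude the adjoint module. For the natural module they force t ∈ {p,r}, which is line 12.

Let V be Hermitian. Since pr ∤ q₀(q+1), one of the two primes is an odd divisor of q−1, and the other divides q₀(q+1). In particular q₀ ≠ 3.

Suppose q₀ ≥ 4. The non-zero scalar matrices have the same stabilizer H = (P)SL₂(q₀). The t-part of its Schur multiplier has order at most 3, so one of them extends by (E3). But H has no non-trivial normal Sylow subgroup, a contradiction.

So q = 4. Then V is projective and K splits. The non-zero vectors have stabilizers A₄ and S₃, giving degrees 5, 15, 10 and 20. This is line 13.

**Case 3: ℓ ≠ t.**

Call λ ≠ 0 *exceptional* if H_λ contains no Sylow p- or r-subgroup of X as a normal subgroup. Such a λ is fixed by at least two of these Sylow subgroups. If no λ is exceptional, (T4) gives line 14 or 15. So let λ be exceptional.

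We first record a bound. Suppose ℓ = 2, q ≥ 7, and V has absolute dimension (q−1)/2. Its endomorphism field has order f = 2 if q ≡ ±1 mod 8, and f = 4 otherwise. We have C_V(U) = 0. By the character table, an odd Sylow subgroup R of a torus has fixed space of dimension

(q−1)/(2|R|) if |R| divides q−1, and (q+1)/(2|R|) − 1 if |R| divides q+1.

Both are at most (q−1)/6. So (5.1) gives f^{⌈(q−1)/3⌉} < q², and hence

q ∈ {7, 9, 17, 23, 25}. (5.2)

*(a) Suppose |X:H_λ| is prime to pr.* A proper subgroup containing U normalizes U, so t ∉ {p,r}. By Dickson's list, the image of H_λ in S is one of the following:

- a subfield subgroup, with q = q₀ᵏ, k ≥ 3 odd and q₀ ≥ 4;
- A₅, with {p,r} = {3,5}, q ≡ ±4 mod 15 and 9 ∤ |S|.

Since 2^{(q−1)/2} ≤ |V| < q⁴, we have q < 49. So q = 11 or 41. For q = 41 the bound forces |V| = 2²⁰, contrary to (5.2).

For q = 11, V is a quotient of a permutation module of degree 11. If ℓ = 3, then V has dimension 5. It lies outside the principal block, so K splits and we have line 16.

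If ℓ ≠ 3, then V is the deleted permutation module, and |V| < 11⁴ forces ℓ = 2. The 55 Sylow 3-subgroups each fix 15 non-zero vectors, and the 66 Sylow 5-subgroups each fix 3. Now 55·15 + 66·3 = 2¹⁰−1, and λ is counted more than once. So these fixed spaces do not cover V, a contradiction.

*(b) Suppose p or r divides |X:H_λ|.* Then λ does not extend. Cyclic and generalized quaternion groups have trivial multiplier, so ℓ = 2 and X = PSL₂(q) with q ≥ 7 odd. Since K does not split, V lies in the principal block. So it has absolute dimension (q−1)/2, and (5.2) holds.

The multiplier of a dihedral 2-group restricts injectively to each of its four-subgroups. If q ≡ 1 mod 4, each involution z inverts a Sylow t-subgroup, so C_V(z) = [V,z] by (E2). Then λ extends by (E3). If q = 7, then X = GL₃(2) and H_λ = S₄. The involutions of O₂(H_λ) are the transvections with centre λ, so again λ extends.

If q = 23, the Sylow 3-, 11- and 23-subgroups fix 7, 1 and 0 non-zero vectors respectively. Since 253·7 + 276·1 = 2¹¹−1 and λ is counted more than once, the fixed spaces do not cover V. So (b) cannot occur.

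### 5.2. The other groups X

We show that none occurs.

**M₁₁, J₁ and M₂₃.** The proof of [DPSS, Theorem 4.1] shows, for every non-trivial irreducible module, that K has a degree divisible by 66 if X = M₁₁, and by all primes in π(X) if X = J₁. By [FMOW, Theorem 1.1] and [KP], M₂₃ has a regular orbit unless |V| = 2¹¹. The two modules of that order have orbits of lengths 1771 and 1288 respectively, both divisible by 7·23.

In the remaining cases the Sylow p-subgroups are non-abelian, so every vector is fixed by a Sylow r-subgroup.

**Sz(q).** Some non-zero vector is fixed by a Sylow 2-subgroup if ℓ = 2, and by a torus of order q−1 if ℓ is odd, by (E2). A proper subgroup containing either has order prime to q²+1.

**PSL₃(4).** Let Q be an elementary abelian subgroup of order 16. In every characteristic, some non-zero vector is fixed by a subgroup of index 2 in Q. The maximal subgroups containing a Sylow 3- or 7-subgroup are A₆, 3²:Q₈ and PSL₃(2). None contains 2³.

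**A₈.** If ℓ is odd, (E2) applied to 2³:7 gives a non-zero vector whose stabilizer has order divisible by 63. That stabilizer is A₇, so V is the deleted permutation module. The vector (1,1,−1,−1,0,0,0,0) has an orbit of length 420, a contradiction.

If ℓ = 2, a non-zero vector fixed by a Sylow 2-subgroup of X = GL₄(2) has a parabolic stabilizer of index prime to 3. The index is therefore 35. So V is the 6-dimensional module of even subsets of {1,…,8} modulo complements.

Let x ∈ K be a preimage of (12)(34). The vectors {5,6}, {6,7} and {5,7} have sum zero, so one of them, λ, satisfies λ(x²) = 1. Here H_λ ≅ S₆ has index 28. In the non-split double cover of A₆ all involutions lift to elements of order 4. So λ extends over A₆, and K has a degree divisible by 28·9, a contradiction.

**(P)SL₃^ε(q), with r ≥ 5 dividing q−ε.** There are fewer than q⁶ Sylow r-subgroups, so |V| < q¹⁸ by (T5) and (E1).

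If ℓ ≠ t, then dim V ≥ q(q−1) by [LS]. This is impossible for q ≥ 8, leaving PSU₃(4). That group has 416 Sylow 5-subgroups. The maximal overgroups of one of them are its normalizer and three subgroups 5×A₅, so two of them generate. Hence |V| < 416² < 3¹², a contradiction.

Let ℓ = t. If ε = −1, the stabilizer of a non-zero vector fixed by a Sylow t-subgroup lies in a Borel subgroup, which contains no Sylow r-subgroup. So ε = 1, and we regard V as an SL₃(q)-module.

Let P be a maximal parabolic subgroup with unipotent radical Q. We claim that each non-zero λ ∈ C_V(Q) is fixed by a Sylow r-subgroup of P. This is clear if H_λ ≤ P. Otherwise, by duality, let P be a point stabilizer. Then H_λ contains the full transvection groups with two different centres. They generate O^{t′}(P₁), where P₁ is the stabilizer of the joining line. So H_λ is a normal subgroup of P₁ of r′-index. It therefore contains a Sylow r-subgroup of a maximal split torus in P ∩ P₁, proving the claim.

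By Smith's theorem [Sm], C_V(Q) is the irreducible module for the Levi subgroup with the restricted highest weight. Apply Lemma 5.2 to the subgroup SL₂(q) of the Levi, for both classes of P. We find that q = q₀², that r divides q₀+1, and that each coordinate of the highest weight is 0 or of the form tⁱ(1+q₀).

If both coordinates are non-zero, the tensor product theorem gives |V| ≥ q₀^{7·7} > q¹⁸. So V is the module of Hermitian 3×3 matrices or its dual. The identity matrix has stabilizer (P)SU₃(q₀), with q₀ ≥ 4. This stabilizer has index divisible by t, multiplier prime to t, and no normal Sylow r-subgroup, a contradiction.

### 5.3. M is minimal normal

Suppose M is abelian but not minimal normal in K. Passing to a quotient, assume that W < M and that W and M/W are chief factors. Then K/W occurs in lines 12–16. Name the primes so that M/W is a p-group.

If W is a p′-group, then K/O_p(M) also occurs in lines 12–16, with the same X and the same pair of primes. So X = SL₂(5) with the pair {3,5}, or X = SL₂(13) with the pair {3,13}. The two modules have orbit lengths 24 and 40, or 168 and 728. Their sum has an orbit of length divisible by pr, a contradiction.

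So M is a p-group. We have |M| < q⁴, by (5.1) if r is odd, and by (T3) and (E1) if r = 2. In each line |M/W|² ≥ q⁴, and |M/W| is the least order of a non-trivial irreducible F_pX-module. In lines 14–16 the latter fact follows from elements of order 5, 7 and 11 respectively. Hence W is central in K.

Put V = Irr(M/W) and take α ∈ Irr(M)∖V. Since M = [M,K], the group X acts on α+V without a fixed point. So H¹(X,V) ≠ 0. But V lies outside the principal block, except in line 12 with t = 2.

In that case choose a cyclic subgroup of order q±1 prime to r. It fixes a unique element of α+V. The stabilizer of that element is the dihedral normalizer, which is maximal. Its index q(q∓1)/2 is divisible by 2r. This contradiction proves Proposition 5.1. ∎

## 6. Abelian M when r does not divide |S|

Here p = t, and X is (P)SL₂(q), Sz(q) or ²G₂(q). Choose an r-element σ ∈ G inducing a field automorphism of order r, and put Y = K⟨σ⟩. By (4.1), Y is subnormal in G, hence tr-free.

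Choose y in a σ-invariant split torus T of X, of order a primitive prime divisor of tᵃ−1. Then:

- C_X(y) = T is cyclic;
- y normalizes exactly two Sylow t-subgroups, and acts fixed-point-freely on their centres;
- σ induces an automorphism of order r on ⟨y⟩.

Since r ∤ |X|, the class of y in X is not σ-invariant. The next lemma does not require M to be abelian.

**Lemma 6.1.** *Let θ ∈ Irr(M) have stabilizer H in X. If t divides θ(1)|X:H|, then θ is fixed by a conjugate of σ and is not fixed by y.*

*Proof.* All characters in Irr(K|θ) have degree divisible by t, so all are σ-invariant. Thus σ preserves the X-orbit of θ. That orbit has r′-length, which gives the first assertion.

Suppose y ∈ H. Let I and J be the preimages of H and C_H(y) in K. Since J/M is cyclic, θ extends to some ψ ∈ Irr(J). Let f be the class function of J equal to ψ on the coset y and zero elsewhere. It is a linear combination of characters over θ. It is non-zero because ψ_M is irreducible [Is, 8.14].

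The induced function f^I agrees with f on the coset y. By the Clifford correspondence, f^K is therefore a non-zero linear combination of Irr(K|θ). So it is σ-invariant. Its support lies over the class of y, which makes that class σ-invariant, a contradiction. ∎

**Lemma 6.2.** *Let E ≠ 0 be a Y/M-module with C_E(y) = 0. Suppose each element of E is fixed by a Sylow t-subgroup of X or by a conjugate of σ. Then X is SL₂(q) or Sz(q), and E is its natural module. Moreover |C_E(σ)| ≤ |E|^{1/r}.*

*Proof.* The element y acts fixed-point-freely on every composition factor of E. By (E2), E is a t-group. Every irreducible ²G₂(q)-module in characteristic 3 is a product of twists of the modules of dimensions 7 and 27, so it has a zero weight. This excludes the Ree groups.

On each Y-composition factor, after extending scalars, σ permutes the eigenspaces of y in orbits of length r. So |C_E(σ)| ≤ |E|^{1/r}.

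For X = (P)SL₂(q) we have r ≥ 5. Counting fixed points gives

|E| ≤ (q+1)|E|^{1/2} + (q³/6)|E|^{1/5},

so |E| < q⁴. Thus E is one of the four modules in §5.1. The adjoint module has a zero weight. In the Hermitian and triality modules y fixes the highest weight vector, since its order divides q₀+1 or q₀²+q₀+1 respectively. So E is natural.

For X = Sz(q) we get

|E| ≤ (q²+1)|E|^{1/2} + (q⁵/20)|E|^{1/3},

so |E| < q⁸. The natural module has order q⁴, and all other non-trivial irreducible modules have order at least q¹⁶. ∎

**Proposition 6.3.** *If M is abelian and r ∤ |S|, then K is as in line 12.*

*Proof.* Put V = Irr(M). Lemma 6.1 and (E4) give C_V(y) = 0, so Lemma 6.2 applies. It remains to exclude Sz(q).

Its natural module has a vector λ whose stabilizer H is the centre of a Sylow 2-subgroup, of order q. Each involution z satisfies C_V(z) = [V,z], so λ extends to its inertia group in K by (E3). By Lemma 6.1 we may assume that σ fixes λ.

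All characters of K over λ have even degree, so σ fixes every extension of λ. It therefore fixes Irr(H) pointwise and centralizes H. But a Sylow 2-subgroup of C_X(σ) has order q^{2/r} < q. ∎

## 7. M is abelian

Put Y = K if pr divides |S|, and let Y be as in Section 6 otherwise. Suppose M′ ≠ 1. Passing to a quotient of Y, assume that W = M′ is an abelian minimal normal subgroup.

By Propositions 5.1 and 6.3, K/W occurs in lines 12–16. Put E = M/W, and name the primes so that E is a p-group.

**Case 1: [W,M] ≠ 1.** Then W is a p′-group with C_W(M) = 1. The normalizer of a Sylow p-subgroup of M complements W in Y.

Choose μ ∈ Irr(W) whose stabilizer in E is a hyperplane E₁. The Y-orbit of μ has length divisible by p, and μ extends. So I_Y(μ)/W contains a Sylow r-subgroup R of Y/W as a normal subgroup. As E₁ is also normal there, R centralizes E₁.

In line 12 with r dividing q²−1, however, C_E(R) = 0. In all other cases dim E ≥ 4 and |C_E(R)| ≤ |E|^{1/2}, by (E1) or Lemma 6.2. This is a contradiction.

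**From now on W ≤ Z(M).** Then M is a p-group and W is a quotient of the exterior square Λ²E over F_p. Each θ ∈ Irr(M) over a non-trivial μ ∈ Irr(W) has degree divisible by p. Hence θ, and so also μ, is fixed by a Sylow r-subgroup of Y/M. Also r ≠ 2, by (T3).

**Case 2: r ∤ |S|.** If y fixed a non-trivial μ, it would fix some θ over μ by coprimality, contrary to Lemma 6.1. So Lemma 6.2 shows that W is natural. But over a splitting field all composition factors of Λ²E have dimension 1 or 4.

In the remaining cases Y = K.

**Case 3: W is central in K.** Then M is extraspecial, and its non-linear characters θ are K-invariant. If θ extends to K, Gallagher's theorem gives a degree divisible by pr.

Otherwise p divides the order of the multiplier of X, leaving two possibilities. If X = SL₂(9), then r = 5, and the faithful degree 15 of 3.A₆ gives a contradiction. If X = A₅, it preserves a non-degenerate quadratic form on E, so we are in line 13 and r = 3. The faithful degree 6 of 2.A₅ gives a contradiction.

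**Case 4: X acts non-trivially on W.**

In lines 14–16, a Sylow r-subgroup has fixed space in Irr(W) of index at least 3⁴, 3⁶ or 3³, for r = 5, 7 or 13 respectively. The numbers of Sylow r-subgroups are at most 66, 78 and 14 respectively. This contradicts (E1).

In lines 12 and 13, Lemma 5.2 shows that W is Hermitian and that r divides q₀+1. Line 13 is impossible. There an element of order 3 has Brauer character value 0 on Λ²E, whereas W and two trivial factors would give 3. So E is natural.

*Suppose t is odd.* Choose μ with stabilizer H = SL₂(q₀); here q₀ ≥ 5. The central involution of X fixes μ and acts fixed-point-freely on E. By coprimality it fixes a unique θ ∈ Irr(M|μ). So θ has stabilizer H. The argument of Case 3, applied to H, gives a degree divisible by tr.

*Suppose t = 2.* Identify E with F_q² and W with the Hermitian matrices. Let e = (1,0)ᵀ, with stabilizer U. The squaring map E → W is X-equivariant, and C_W(U) = F_{q₀}ee\*. Since X is transitive on the non-zero vectors of E, there is c ∈ F_{q₀} such that squares and commutators are given by

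v ↦ c·vv\*, (v,w) ↦ c(vw\* + wv\*).

Let W₀ consist of the matrices with (2,2)-entry zero, and let M₁ be the preimage of F_q e in M. The formulas show that M₁/W₀ is elementary abelian and central in M/W₀.

We claim that U centralizes M₁/W₀. It centralizes W/W₀. Let x ∈ K lift a non-trivial element of U. Then x² ∈ M₁, since x centralizes x². Modulo W, every element of M₁ has the form z = [m,x] with m ∈ M. Now

z·zˣ = [m,x²] ∈ W₀,

so zˣ ≡ z modulo W₀. This proves the claim.

Take a non-trivial μ ∈ Irr(W/W₀). Its stabilizer H satisfies U ≤ H ≤ N_X(U), and contains a Sylow r-subgroup of X. By the claim, H acts on the extensions of μ to M₁/W₀ through the cyclic group H/U. The Sylow r-subgroup of H/U acts non-trivially on M₁/W, so it moves some extension ν.

Take θ ∈ Irr(M|ν). Its stabilizer fixes μ and ν, by centrality, so it contains no Sylow r-subgroup of X. This is the final contradiction.

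**End of the "only if" part of Theorem A.** We have shown that M is abelian, so K occurs in lines 12–16. Proposition 4.1 gives p, r ∉ ρ(G/K). It also gives the condition on O, except in line 12 with q = 4 and {p,r} = {2,5}. There, if O ≠ 1, then G/M has non-abelian Sylow 2-subgroups. By (T3), some degree over a non-trivial character of M is divisible by 30. So O = 1. ∎

## 8. The converse

Let K ⊴ G be as in a line of the table. Let M be the displayed module in lines 12–16, and let M = 1 otherwise. Put X = K/M.

For a prime s ∉ ρ(G/K), let K_s/K be the normal abelian Sylow s-subgroup of G/K. If θ ∈ Irr(K) has s′-degree and extends to K_s, then all characters of G over θ have s′-degree.

Let d be the order of the multiplicative group of End_X(M). In lines 12–16 it is q−1, 1, 8, 2, 2 respectively. Put d = 1 if M = 1.

**Lemma 8.1.** *Suppose s ∉ ρ(G/K) and s ∤ d|O||Z(X)|. Then K_s/M = X × D/M, with D/M an abelian s-group. Moreover K_s is the direct product of K and an abelian s-group, except possibly in line 12 with s = t = 2.*

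*Proof.* We have K_s = K(K_s ∩ C), and C centralizes the quasisimple group X. The group (K_s ∩ C)/M is a central extension of the s′-group Z(X) by K_s/K. Take D/M to be its Sylow s-subgroup. This proves the first assertion, and the second if M = 1.

Suppose s ∤ |M|. A Sylow s-subgroup of D acts on M by X-endomorphisms, and so trivially since s ∤ d. It also centralizes K/M, so it centralizes K by coprimality.

Suppose s divides |M|. Then D is a normal s-subgroup, so it centralizes M. Each g ∈ D defines a cocycle k ↦ [k,g] from X to M. Outside the stated exception, M is not in the principal block, so H¹(X,M) = 0. Hence D = M × C_D(K). ∎

Now let p ∈ B₁ and r ∈ B₂ lie outside ρ(G/K). Let θ ∈ Irr(K).

**If p ∤ θ(1), then θ extends to K_p.** In every line p ∤ d|O||Z(X)|. By Lemma 8.1, we need only consider line 12 with t = 2 and θ lying over some λ ≠ 0 in Irr(M).

The inertia group of λ in K is a Sylow 2-subgroup P, and its inertia group in K₂ is PD. Put M₀ = [M,P] ≤ ker λ. For x ∈ P∖M we have C_M(x) = M₀. We show that PD/M₀ is abelian.

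- We have x² ∈ C_M(x) = M₀, so P/M₀ is elementary abelian.
- Since [D,K] ≤ M ≤ Z(D), the group D′ ≤ M is centralized by K. So D′ = 1.
- For g ∈ D we have [g,x][g,x]ˣ = [g,x²] = 1. So [g,x] ∈ C_M(x) = M₀.

Thus every character of K or K₂ over λ has degree q²−1, and θ extends. (This calculation also shows that the condition T′ = (T∩K)′ in [DPSS, Theorem A(f)(ii)] follows from the other conditions there.)

**If p divides θ(1), then r does not.** In lines 1–11 this is read from the character tables. In lines 12–16 the same holds for the characters of X. In lines 12–15 the other degrees are, respectively,

q²−1; 5, 10, 15, 20; 40; 728.

In line 16 the two possible modules are interchanged by an automorphism of X, so we need only treat one. The module Irr(M) is spanned by vectors v₁,…,v₁₁ permuted 2-transitively by PSL₂(11). The stabilizers of a point and of an unordered pair are the maximal subgroups A₅ and D₁₂. So we obtain the following orbits.

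| Vectors | Orbit lengths | Stabilizer in PSL₂(11) |
|---|---|---|
| ±vᵢ | 11, 11 | A₅ |
| ±(vᵢ+vⱼ) | 55, 55 | D₁₂ |
| vᵢ−vⱼ | 110 | S₃ |

These account for all 242 non-zero vectors. For either choice of X, the degrees over them are among 11k with 1 ≤ k ≤ 6, 110 and 220. None is divisible by 15.

**If p divides θ(1), then θ extends to K_r.** In lines 1 and 12, θ is the Steinberg character. In lines 3, 4 and 6, at most two characters of K = S have the degree of θ, and r is odd. So θ is invariant under the cyclic Sylow r-subgroup of O, and it extends to the image of K_r in A. In all other lines Lemma 8.1 applies with s = r.

Every degree of G is therefore prime to p or to r. This proves Theorem A. ∎

## 9. Separating sets

*Proof of Theorem B.* For any K as in the table,

ρ(G) = π(A) ∪ ρ(G/K). (9.1)

Indeed, if s lies in neither set on the right, then s ∤ d|O||K|. Lemma 8.1 then gives a normal abelian Sylow s-subgroup of G.

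Suppose Σ satisfies the stated conditions. By (9.1), the vertices outside Σ form the two non-empty sets B₁∖Σ and B₂∖Σ. By Theorem A no edge joins them.

Conversely, write ρ(G)∖Σ = Σ₁ ⊔ Σ₂, with both parts non-empty and no edge between them. We may assume that some p ∈ Σ₁ divides the order of a non-abelian composition factor. Apply Theorem A to p and a prime in Σ₂. We obtain a subgroup K, and p ∈ π(S) since p ∉ ρ(G/K).

Consider any pair in Σ₁ × Σ₂ that meets π(S). Theorem A gives a subgroup K₁ for this pair. Then S is not a composition factor of G/K₁, so K ≤ K₁. As K₁/K is perfect and solvable, K₁ = K. So the pair is listed for K, and both its primes lie outside ρ(G/K). In particular Σ₂ ⊆ π(A).

Every pair (s,r) ∈ Σ₁ × Σ₂ meets π(S). Suppose one does not. If s ∈ π(A), this contradicts (T1c). If s ∉ π(A), then s ∈ ρ(G/K) by (9.1), and hence s ∈ ρ(C/N). This contradicts (T1a).

It remains to find a single line such that ρ(G)∖Σ lies in B₁ ∪ B₂ and meets both sets. This is immediate when only one line applies to K. For (P)SL₂(q), use line 1 if any of our pairs occurs there, and line 2 otherwise. For J₁, use line 10 if 2 ∈ Σ. If 2 ∉ Σ, the part not containing 2 is {11}, and line 11 applies. ∎

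*Proof of Corollary C.* By Burnside's theorem, the order of a non-abelian simple group has at least three prime divisors. So Theorem B applies, and ρ(G/K) ⊆ Σ makes G/K solvable. We need |B₀| ≤ 2. This excludes lines 4 and 9, and gives the stated restriction for Sz(q).

In line 5, the coprime numbers q+ε and q²+εq+1 must both be prime powers. If q ≡ ε mod 3, the second exceeds 3 and is congruent to 3 modulo 9, which is impossible. So q and q+ε are a power of 2 and a power of 3 in some order. They therefore form one of the pairs {2,3}, {3,4}, {8,9}. Since q−ε has a prime divisor at least 5, the group S is PSU₃(4), PSL₃(8) or PSU₃(9).

Each listed group occurs with G = S and Σ = B₀. ∎
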